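\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HB}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Concave}{\mathfrak{C}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Power concave shifts]{Power concave shifts and the complete Nevanlinna--Pick property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hilbert function space on the unit disc which is preserved by the forward shift $T$ and by the backward shift, and suppose that $\Delta=T^*T-I\ge0$. Luo and Rydhe recently proved that $T^*\Delta T\le\Delta$ implies the complete Nevanlinna--Pick (CNP) property. We show that $T^*\Delta^pT\le\Delta^p$ suffices, for any one exponent $p\ge1$, and prove a corresponding result for every operator monotone function. The range of $p$ is sharp, and $T^*\Delta T\le\Delta+c\Delta^2$ does not suffice for any $c>0$. As an application, a large class of Besov spaces with non-radial weights are CNP in an equivalent norm. This includes the harmonically weighted Dirichlet spaces of every higher order.
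\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\HH$ denotes a non-zero \emph{reproducing kernel Hilbert space} (RKHS) of holomorphic functions on the unit disc $\D$, with kernel $K$. Our standing assumption is that both shifts
\[
(M_zf)(z)=zf(z),\qquad (Lf)(z)=\frac{f(z)-f(0)}{z}
\]
map $\HH$ into itself. We put $T=(M_z,\HH)$ and $\Delta=T^*T-I$. The operator $T$ is \emph{expansive} if $\Delta\ge0$, and \emph{concave} if $T^*\Delta T\le\Delta$. The second property implies the first.

The space $\HH$ has the \emph{complete Nevanlinna--Pick} (CNP) property if $K$ has no zeros and
\begin{equation}\label{eq:CNP}
F(z,w)=1-\frac{K(z,0)K(0,w)}{K(0,0)K(z,w)}
\end{equation}
is positive semi-definite. The choice of the origin as base point is immaterial. This condition characterizes the validity of Pick's interpolation theorem for matrix multipliers~\cite[Chapter~7]{AM02}, and much of the theory of $H^2$ extends to the spaces satisfying it.

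When the monomials are orthogonal, \eqref{eq:CNP} can often be checked with Kaluza's lemma. Otherwise the kernel is seldom available, and one needs criteria in terms of the norm. Shimorin~\cite{Sh02} proved that Dirichlet spaces with superharmonic weights are CNP. He asked whether concavity is enough, or even the weaker inequality $T^*\Delta T\le\Delta+\Delta^2$. Luo and Rydhe~\cite[Theorems~1.2 and~1.3]{LR} showed that concavity is enough, and that the weaker inequality is not.

Concavity forces $\|z^nf\|^2=O(n)$. It therefore excludes spaces with more smoothness than the Dirichlet space, although the radial examples suggest that many of these are CNP. There are two natural ways to allow faster growth. One is to add a small multiple of $\Delta^2$ to the right-hand side. The other is the following.

\begin{definition}
Let $p>0$. We say that $T$ is \emph{power concave} with exponent $p$, and write $\HH\in\Concave_p$, if $\Delta\ge0$ and $T^*\Delta^pT\le\Delta^p$.
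\end{definition}

\begin{question}
For which $p>0$ is every $\HH\in\Concave_p$ a CNP space? Is there a $c>0$ such that $\HH$ is CNP whenever $\Delta\ge0$ and $T^*\Delta T\le\Delta+c\Delta^2$?
\end{question}

We answer both parts. The exponents are exactly those with $p\ge1$, and there is no such $c$. The positive statement, Theorem~\ref{thm:main}, is our main result.

\begin{theorem}\label{thm:sharp}
Let $0<p<1$ and $c>0$.
\begin{enumerate}
\item Some $\HH\in\Concave_p$ with $\Delta$ of rank $2$ is not CNP.
\item Some $\HH$ with $\Delta\ge0$ of rank $4$ and $T^*\Delta T\le\Delta+c\Delta^2$ is not CNP.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
If $\HH\in\Concave_p$ for some $p\ge1$, then $\HH$ is CNP. More generally, let $\varphi\not\equiv0$ be a continuous operator monotone function on $[0,\infty)$ with $\varphi(0)=0$. If there is a positive $Q\in\HB(\HH)$ such that
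\[
\Delta=\varphi(Q),\qquad T^*QT\le Q,
\]
then $\HH$ is CNP.
\end{theorem}

The first assertion is the case $\varphi(t)=t^{1/p}$ of the second. The two theorems of Luo and Rydhe correspond to $p=1$ in Theorem~\ref{thm:main} and to $c=1$ in Theorem~\ref{thm:sharp}, where their example has rank $3$.

The proof in \cite{LR} builds the space by successive rank-one extensions. We instead regard the kernel as the solution of a nonlinear equation. After a regularization this equation has only one solution, and the Schauder--Tychonoff theorem produces a solution which is CNP. From \cite[Section~5]{LR} we borrow the idea of applying von Neumann's inequality to the contraction induced by the shift on an auxiliary seminorm. We do not use the results of \cite{LR}, so we also obtain a new proof for concave shifts.

The exponents $p>1$ give access to concrete spaces. For an arc $I\subseteq\partial\D$ of normalized length $|I|$, let $R(I)=\{r\zeta:\zeta\in I,\ 0<1-r\le|I|\}$, and let $R^+(I)$ be the part where $1-r>|I|/2$. Write $dA$ for normalized area measure. We call a continuous weight $\omega\colon\D\to(0,\infty)$ \emph{regular} if, for some constant $C$,
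\begin{gather}
\omega(z)\le C\omega(a)\quad\text{whenever }|z-a|\le\tfrac12|1-\overline az|,\label{eq:osc}\\
\int_{R(I)}\omega\,dA\le C\int_{R^+(I)}\omega\,dA\quad\text{for every arc }I.\label{eq:box}
\end{gather}
See \cite{APR} for the relation of such conditions to the B\'ekoll\'e--Bonami classes. For an integer $m\ge1$, the Besov space $B^m_\omega$ consists of the holomorphic $f=\sum f_jz^j$ with
\[
\|f\|^2=\sum_{j<m}|f_j|^2+\int_\D|f^{(m)}|^2\omega\,dA<\infty.
\]

\begin{theorem}\label{thm:Besov}
Let $\omega$ be regular. Suppose that, for some $\alpha<2m-1$ and some constant $C$,
\begin{equation}\label{eq:mono}
\frac{\omega(r\zeta)}{(1-r)^\alpha}\le C\frac{\omega(\rho\zeta)}{(1-\rho)^\alpha},\qquad 0\le r\le\rho<1,\quad|\zeta|=1.
\end{equation}
Then $B^m_\omega$ has an equivalent norm for which it belongs to $\Concave_{2m}$ and $K(z,0)=1$. In this norm it is CNP.
\end{theorem}

For radial weights with $\omega/(1-|z|^2)^\alpha$ nondecreasing, an equivalent CNP norm was found by Aleman, Hartz, McCarthy and Richter~\cite[Theorem~1.4]{AHMR19}. Their theorem also covers the ball, fractional orders and the endpoint $\alpha=2m-1$, which we do not treat. The point of Theorem~\ref{thm:Besov} is that no symmetry is assumed. In particular, it applies to the higher order Dirichlet type spaces which arise from the theory of $m$-isometries~\cite{Ry19,GGR}.

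\begin{corollary}\label{cor:higher}
Let $P_\mu$ be the Poisson integral of a non-zero finite positive measure on $\partial\D$, and let $m\ge2$. The space of holomorphic $f$ with
\[
\int_\D|f^{(m)}(z)|^2P_\mu(z)(1-|z|^2)^{m-1}\,dA(z)<\infty
\]
is CNP in an equivalent norm.
\end{corollary}

Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:compare} compares power concavity with concavity. The examples for Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:sharp}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:appl} treats Besov spaces.

\section{Preliminaries}\label{sec:prelim}

We write $k\succeq0$ if $k$ is a positive semi-definite kernel, and $\HH(k)$ for its RKHS. All kernels are sesquiholomorphic, and we abbreviate $\tau=z\overline w$. Let $S=(M_z,H^2)$ and $s(z,w)=s_w(z)=(1-\tau)^{-1}$. For $X\in\HB(H^2)$ put
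\[
X_{ij}=\langle Xz^j,z^i\rangle,\qquad \widetilde X(z,w)=\langle Xs_w,s_z\rangle=\sum_{i,j\ge0}X_{ij}z^i\overline w^{\,j}.
\]
We use the following standard facts, see \cite{AM02,PR}. If $0\preceq k\preceq s$, then $k=\widetilde G$ with $0\le G\le I$, and $\HH(k)$ is the range of $G^{1/2}$ with the range norm. Any $F\succeq0$ can be written as $\sum_ic_i(z)\overline{c_i(w)}$ with $c_i$ holomorphic, so its matrix of Taylor coefficients is positive semi-definite. Given $k\succeq0$, we have $(1-F)k\succeq0$ if and only if the $c_i$ are multipliers of $\HH(k)$ and
\begin{equation}\label{eq:row}
\Big\|\sum_ic_if_i\Big\|^2\le\sum_i\|f_i\|^2
\end{equation}
for all finite families $(f_i)$ in $\HH(k)$. For $k=s$ this happens precisely when $F(z,z)\le1$ on $\D$.

Let $Y$ be a positive quadratic form on the polynomials with $Y(z^i)\le Cr^{2i}$, where $r<1$. Then $Y(f)\le C(\sum_ir^i|f_i|)^2$, and Young's convolution inequality gives
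\begin{equation}\label{eq:Young}
\sum_{j\ge1}Y(L^jf)\le C(1-r)^{-2}\|f\|_{H^2}^2.
\end{equation}
Thus, for a positive operator $Y$ on $H^2$ with $Y_{ii}\le Cr^{2i}$, the series
\[
\Sigma(Y)=\sum_{j\ge1}S^jYS^{*j}
\]
converges strongly. Note that $\Sigma(Y)1=0$ and $S^*\Sigma(Y)S=\Sigma(Y)+Y$.

Let $\varphi$ be as in Theorem~\ref{thm:main}. By L\"owner's theorem,
\begin{equation}\label{eq:Loewner}
\varphi(t)=\int_{[0,\infty)}\frac{t}{1+\lambda t}\,d\nu(\lambda)
\end{equation}
for a non-zero positive measure $\nu$ with $\int(1+\lambda)^{-1}d\nu<\infty$. The function $g(t)=t/(1+\varphi(t))$ is again operator monotone. Both facts can be found in~\cite{KA}. Hansen's inequality~\cite{Ha} then states that
\begin{equation}\label{eq:Hansen}
V^*g(Q)V\le g(V^*QV),\qquad Q\ge0,\quad\|V\|\le1.
\end{equation}
We also need the least squares formula
\begin{equation}\label{eq:min}
\min_u\big(\|y-Bu\|^2+\lambda^{-1}\|u\|^2\big)=\langle(I+\lambda BB^*)^{-1}y,y\rangle,
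\end{equation}
valid for any bounded Hilbert space operator $B$ and $\lambda>0$. The combination of \eqref{eq:Loewner} and \eqref{eq:min} is classical in the interpolation of quadratic norms, cf.~\cite{Do}.

Next we recall Shimorin's analytic model~\cite{Sh01}. Let $T$ be an expansive operator on any Hilbert space, with $\ker T^*$ spanned by a unit vector $e$. Its Cauchy dual $T'=T(T^*T)^{-1}$ is a contraction. Define
\[
e_w=(I-\overline wT')^{-1}e,\qquad K_T(z,w)=\langle e_w,e_z\rangle,\qquad (Jx)(z)=\langle x,e_z\rangle.
\]
Since $T^*-\overline w=T^*(I-\overline wT')$, the vector $e_w$ spans $\ker(T^*-\overline w)$. We have $Je=K_T(\cdot,0)=1$, $JT=M_zJ$ and $JT'^*=LJ$. The orthogonal decomposition $x=\langle x,e\rangle e+TT'^*x$ gives
\[
\|x\|^2=|\langle x,e\rangle|^2+\|T'^*x\|^2+\|\Delta^{1/2}T'^*x\|^2.
\]
By iteration, $J$ is a contraction into $H^2$, and every polynomial $f$ satisfies
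\begin{equation}\label{eq:norm}
\|f(T)e\|^2=\|f\|_{H^2}^2+\sum_{j\ge1}\|\Delta^{1/2}(L^jf)(T)e\|^2.
\end{equation}

\begin{lemma}\label{lem:model}
If $T=(M_z,\HH)$ is expansive, then $\ker T^*$ is spanned by a zero-free unit vector $e$, and $K(z,w)=e(z)\overline{e(w)}K_T(z,w)$. Hence $\HH$ is CNP if and only if $K_T$ has no zeros and $1-1/K_T\succeq0$.
\end{lemma}
\begin{proof}
By $L$-invariance, some function in $\HH$ is non-zero at the origin, and $T\HH=\{f\in\HH:f(0)=0\}$. So we may take $e=K(\cdot,0)/K(0,0)^{1/2}$. As $K(\cdot,w)\in\ker(T^*-\overline w)$ and $\langle e_w,e\rangle=1$, we have $K(\cdot,w)=\overline{e(w)}e_w$. If $e(w)=0$, then $w\neq0$ and all of $\HH$ vanishes at $w$. This contradicts $(Le)(w)=-e(0)/w$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $\Delta,Q$ be positive operators on $H^2$, and let $T=S(I+\Delta)^{1/2}$, $e=1$. Suppose that $\Delta\le CQ$ and $T^*QT\le r^2Q$, where $r<1$. Then $J$ is an invertible operator on $H^2$.
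\end{lemma}
\begin{proof}
We have $\|\Delta^{1/2}T^ie\|^2\le C\|Q\|r^{2i}$. By \eqref{eq:norm} and \eqref{eq:Young}, the map $f\mapsto f(T)e$ extends to a bounded right inverse of $J$.

Suppose that $Jx=0$, and put $x_n=T'^{*n}x$. Then $x_n=Tx_{n+1}$ and $\|x_n\|\le\|x\|$. Hence $\langle Qx_n,x_n\rangle\le r^{2j}\|Q\|\|x\|^2$ for all $j$, so $\Delta x_n=0$ for all $n$. It follows that $x=S^nx_n$ for all $n$, and $x=0$.
\end{proof}

\section{Concave vs.\ power concave shift}\label{sec:compare}

If $T$ is concave, then $\|T^nf\|^2\le\|f\|^2+n\langle\Delta f,f\rangle$. For comparison, let $p>1$ and consider the space with orthogonal monomials and $\|z^n\|^2=\binom{n+p}{n}$. Here $\Delta z^n=\frac p{n+1}z^n$, and $T^*\Delta^pT\le\Delta^p$ reduces to Bernoulli's inequality
\[
1+\frac p{n+1}\le\Big(1+\frac1{n+1}\Big)^p.
\]
The space thus belongs to $\Concave_p$. Since $\|z^n\|^2$ grows like $n^p$, its shift is not concave in any equivalent norm.

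This example is also covered by Kaluza's lemma. In the spaces of Corollary~\ref{cor:higher}, however, the monomials are in general not orthogonal, while $\|z^n\|^2$ grows like $n^m$. So the theorem of Luo and Rydhe applies to none of them, even after renorming.

\section{Conditions which are not sufficient}\label{sec:sharp}

Here we prove Theorem~\ref{thm:sharp}. Both examples are small perturbations of the norm on $H^2$, so the shift invariance is automatic. As in \cite[Section~4]{LR}, we exhibit a negative principal minor of the Taylor coefficients $F_{ij}$ of $F=1-1/K$. Expansions of kernels in powers of $\eps$ are meant coefficientwise.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $Q$ vanish on $z^2H^2$ and have the matrix
\[
\begin{pmatrix}2+\eta&1\\1&1\end{pmatrix}
\]
on $E=\operatorname{span}\{1,z\}$. Put $D=Q^{1/p}$, and take determinants on $E$. For $\eta=0$ we have $\det D=1$. Moreover $D_{11}=\langle Q^{1/p}z,z\rangle>1$, by strict convexity of $t^{1/p}$ and because $z$ is not an eigenvector of $Q$. Fix $\eta>0$ so small that $D_{11}^2>\det D$. Then $Q-S^*QS$ is positive definite on $E$ and zero on $E^\perp$, whereas
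\[
\det(D-S^*DS)=\det D-D_{11}^2<0.
\]

Let $T=S(I+\eps D)^{1/2}$. For small $\eps>0$ there is an $r<1$ with $S^*QS\le r^2Q(I+\eps D)^{-1}$, that is, $T^*QT\le r^2Q$. By Lemma~\ref{lem:strict}, $\HH=\HH(K_T)$ equals $H^2$ as a set, and its shift is unitarily equivalent to $T$. Since $\Delta^p=\eps^pQ$, we have $\HH\in\Concave_p$.

The coefficients of $K_T$ are $K_{ij}=\langle T'^j1,T'^i1\rangle$. From $T'^*T'=(I+\eps D)^{-1}$ and $T'=S+O(\eps)$ we get $K_{i+1,j+1}=K_{ij}-\eps D_{ij}+O(\eps^2)$. Hence
\[
(1-\tau)K_T=1-\eps\tau\widetilde D+O(\eps^2),\qquad F=\tau-\eps\tau(1-\tau)\widetilde D+O(\eps^2).
\]
The block of $(F_{ij})$ with indices $2,3$ is $\eps(D-S^*DS)|_E+O(\eps^2)$. Its determinant is negative for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Fix $0<t\le1/2$ with $4t^2\le c$, and consider the functionals
\[
u_0=f_1+tf_3,\qquad u_1=f_0+tf_2,\qquad u_2=tf_1,\qquad u_3=tf_0
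\]
of $f\in H^2$. Replacing $f$ by $zf$ turns $(u_0,u_1,u_2,u_3)$ into $(u_1,u_2,u_3,0)$. Define positive operators of rank $4$ by
\[
\langle Xf,f\rangle=\sum_{j=0}^3|u_j|^2,\qquad
\langle Yf,f\rangle=\eps\langle Xf,f\rangle+2t^2\eps^2(|u_0|^2+|u_3|^2).
\]
Let $N=I+\Sigma(Y)$, and let $\HH$ be $H^2$ with $\|f\|_\HH^2=\langle Nf,f\rangle$. Then $\|1\|_\HH=1$ and $\langle\Delta f,h\rangle_\HH=\langle Yf,h\rangle$.

Put $t'=t(1+2t^2\eps)$, and let $\eps$ be so small that $2t'^2\le1$. We have $\|\Delta f\|_\HH\ge|\langle Yf,1\rangle|=\eps|u_1+t'u_3|$, and therefore
\begin{align*}
\langle(T^*\Delta T-\Delta)f,f\rangle_\HH&\le2t^2\eps^2(|u_1|^2-|u_3|^2)\\
&\le4t^2\eps^2|u_1+t'u_3|^2\le c\|\Delta f\|_\HH^2.
\end{align*}

It remains to show that $K=\widetilde{N^{-1}}$ is not CNP. With $M=\Sigma(X)$ we have $N^{-1}=I-\Sigma(Y)+\eps^2M^2+O(\eps^3)$. Thus
\[
(1-\tau)K=1-\tau\widetilde Y+\eps^2(1-\tau)\widetilde{M^2}+O(\eps^3),
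\]
and
\begin{equation}\label{eq:expansion}
F=\tau-\tau(1-\tau)\widetilde Y+\eps^2(1-\tau)^2\widetilde{M^2}-\eps^2\tau^2(1-\tau)(\widetilde X)^2+O(\eps^3).
\end{equation}
We compute the coefficients with indices in $\{4,8\}$. The term with $\widetilde Y$ contributes only at $(4,4)$, where it gives $Y_{22}-Y_{33}=-2t^4\eps^2$.

The matrix $M$ is real and symmetric, and $M_{ij}=0$ unless $|i-j|\in\{0,2\}$. Its relevant entries are
\begin{gather*}
M_{22}=2+2t^2,\qquad M_{33}=2+3t^2,\qquad M_{ii}=2+4t^2\quad(i\ge4),\\
M_{02}=0,\qquad M_{13}=t,\qquad M_{i,i+2}=2t\quad(i\ge2).
\end{gather*}
So $(M^2)_{ii}$ is constant for $i\ge4$, and $(M^2)_{i,i+4}$ is constant for $i\ge2$. Hence $(1-\tau)^2\widetilde{M^2}$ also contributes only at $(4,4)$, where it gives
\[
(M_{44}^2+8t^2)-2(M_{33}^2+5t^2)+(M_{22}^2+4t^2)=2t^2+2t^4.
\]

Finally, $\widetilde X=(1+\tau)\Xi$, where $\Xi=(1+tz^2)(1+t\overline w^{\,2})+t^2$. The part of $-\tau^2(1-\tau)(\widetilde X)^2$ with even indices is $(\tau^4-\tau^2)\Xi^2$. Its coefficients at $(4,4)$, $(4,8)$ and $(8,8)$ are $1-2t^2-t^4$, $t^2$ and $t^4$. Adding the contributions to \eqref{eq:expansion}, we find
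\[
\begin{pmatrix}F_{44}&F_{48}\\F_{84}&F_{88}\end{pmatrix}
=\eps^2\begin{pmatrix}1-t^4&t^2\\t^2&t^4\end{pmatrix}+O(\eps^3).
\]
The determinant is $-t^8\eps^4+O(\eps^5)$, which is negative for small $\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first treat norms equivalent to that of $H^2$. Fix a positive $A\in\HB(H^2)$ with $S^*AS\le r^2A$ for some $r<1$, and a finite positive measure $\nu$ on $[0,\infty)$ with bounded support. Since $A_{ii}\le r^{2i}\|A\|$, the operator $A$ is of trace class. For positive $G\in\HB(H^2)$, define
\[
\Psi(G)=\int A^{1/2}\big(I+\lambda A^{1/2}GA^{1/2}\big)^{-1}A^{1/2}\,d\nu(\lambda).
\]
Then $0\le\Psi(G)\le\|\nu\|A$, so $\Psi(G)$ is compact and $\Sigma(\Psi(G))$ is bounded. The map $\Psi$ reverses order, and $\Psi(G/t)\le t\Psi(G)$ for $t\ge1$. We study the equation
\begin{equation}\label{eq:fixed}
N=I+\Sigma\big(\Psi(N^{-1})\big),\qquad N\in\HB(H^2),\quad N\ge I.
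\end{equation}

\begin{lemma}\label{lem:unique}
Equation \eqref{eq:fixed} has at most one solution.
\end{lemma}
\begin{proof}
Let $N_1,N_2$ be solutions, and let $t\ge1$ be minimal with $N_1\le tN_2$. Then $\Psi(N_1^{-1})\le t\Psi(N_2^{-1})$, so $N_1-I\le t(N_2-I)$. Consequently,
\[
N_1\le tN_2-(t-1)I\le\Big(t-\frac{t-1}{\|N_2\|}\Big)N_2.
\]
Minimality forces $t=1$. By symmetry, $N_1=N_2$.
\end{proof}

Let $\mathcal F$ be the set of kernels $F\succeq0$ with $F(z,z)\le|z|^2$ on $\D$. It is convex, and by Montel's theorem it is compact for locally uniform convergence. On $\mathcal F$ this is the same as pointwise convergence.

Given $F\in\mathcal F$, put $k=1/(1-F)\succeq0$. We can write $F=\tau R$, where $R\succeq0$ and $R(z,z)\le1$. Then $s-k=\tau k(1-R)s\succeq0$, so $k=\widetilde G$ with $0\le G\le I$. Let $Y=\Psi(G)$, and let $k_1$ be the reproducing kernel of $\HH(k)$ for the equivalent norm
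\[
\|f\|_{k_1}^2=\|f\|_k^2+\langle Yf,f\rangle_{H^2}.
\]
Explicitly, $k_1=\widetilde{G_1}$, where
\begin{equation}\label{eq:G1}
\begin{split}
G_1&=G^{1/2}(I+G^{1/2}YG^{1/2})^{-1}G^{1/2}\\
&=G-GY^{1/2}(I+Y^{1/2}GY^{1/2})^{-1}Y^{1/2}G.
\end{split}
\end{equation}
We define $\Theta(F)=\tau k_1/k$. The next lemma is the central step.

\begin{lemma}\label{lem:selfmap}
$\Theta$ is a continuous map of $\mathcal F$ into itself.
\end{lemma}
\begin{proof}
Write $F=\sum_ic_i(z)\overline{c_i(w)}$, and call a seminorm on $\HH(k)$ \emph{admissible} if it satisfies \eqref{eq:row}. The norm $\|\cdot\|_k$ is admissible, because $(1-F)k=1$.

The seminorm $\|A^{1/2}f\|_{H^2}$ is admissible too. Indeed, $CA^{1/2}=A^{1/2}S$ defines an operator $C$ on the closure of $A^{1/2}H^2$ with $\|C\|\le r$, and $A^{1/2}(c_if)=c_i(C)A^{1/2}f$. Since $\sum_i|c_i|^2\le1$, the matrix form of von Neumann's inequality shows that each finite row $(c_1(C),\dots,c_n(C))$ is a contraction.

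For $\lambda>0$, formula \eqref{eq:min} with $B=A^{1/2}G^{1/2}$ gives
\begin{multline*}
\big\langle(I+\lambda A^{1/2}GA^{1/2})^{-1}A^{1/2}f,A^{1/2}f\big\rangle\\
=\min_{h\in\HH(k)}\big(\|A^{1/2}(f-h)\|_{H^2}^2+\lambda^{-1}\|h\|_k^2\big).
\end{multline*}
If $h_i$ is the minimizer for $f_i$, then $\sum c_ih_i$ is a competitor for $\sum c_if_i$. By the previous two paragraphs, this minimum is therefore the square of an admissible seminorm. Integrating in $\lambda$ and adding $\|f\|_k^2$, we see that $\|\cdot\|_{k_1}$ is admissible. This means that $k_1/k=(1-F)k_1\succeq0$. As $k_1(z,z)\le k(z,z)$, we conclude that $\Theta(F)\in\mathcal F$.

Now let $F_n\to F$ in $\mathcal F$. The corresponding contractions $G_n$ converge to $G$ in the weak operator topology. Since $A$ is compact, $A^{1/2}G_nA^{1/2}\to A^{1/2}GA^{1/2}$ in norm, and so $Y_n\to Y$ in norm. Since $Y$ is compact, it follows that $Y_n^{1/2}G_nY_n^{1/2}\to Y^{1/2}GY^{1/2}$ in norm and $Y_n^{1/2}G_n\to Y^{1/2}G$ strongly. The second line of \eqref{eq:G1} now shows that $\Theta(F_n)\to\Theta(F)$ pointwise.
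\end{proof}

\begin{proposition}\label{prop:fixed}
Equation \eqref{eq:fixed} has exactly one solution $N$, and $\widetilde{N^{-1}}=1/(1-F)$ for some $F\in\mathcal F$.
\end{proposition}
\begin{proof}
By the Schauder--Tychonoff theorem, $\Theta$ has a fixed point $F$. For this $F$ we have $k-1=Fk=\tau k_1$, so $\HH(k)$ is the orthogonal sum $\C\oplus z\HH(k_1)$. Since $\HH(k_1)=\HH(k)$ as sets, this space contains the polynomials, and
\[
\|f\|_k^2=|f(0)|^2+\|Lf\|_k^2+\langle YLf,Lf\rangle_{H^2}.
\]
For a polynomial $f$, iteration gives $\|f\|_k^2=\langle Nf,f\rangle_{H^2}$, where $N=I+\Sigma(Y)$. As $N$ is bounded and $N\ge I$, the closure of the polynomials in $\HH(k)$ is all of $H^2$. But $\HH(k)\subseteq H^2$, so $\HH(k)$ is $H^2$ with the norm given by $N$. Hence $G=N^{-1}$, and $N$ solves \eqref{eq:fixed}. Uniqueness is Lemma~\ref{lem:unique}.
\end{proof}

To reach the general case, we keep the isometric factor in the polar decomposition of $T$ fixed, and regularize the positive factor.

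\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T=V(I+\varphi(Q))^{1/2}$, where $V$ is an isometry, and let $g(t)=t/(1+\varphi(t))$. The hypothesis $T^*QT\le Q$ becomes
\begin{equation}\label{eq:polar}
V^*QV\le g(Q).
\end{equation}

We claim that $V$ is a unilateral shift. By \eqref{eq:polar} and \eqref{eq:Hansen}, the numbers $a_n=\|V^{*n}QV^n\|$ satisfy $a_{n+1}\le g(a_n)$. Since $g$ is continuous and $g(t)<t$ for $t>0$, we have $a_n\to0$. Hence $Q$ vanishes on $\mathcal U=\bigcap_nV^n\HH$. Thus $T=V$ on $\mathcal U$, so $T\mathcal U=\mathcal U$ and $\mathcal U\subseteq\bigcap_nz^n\HH=\{0\}$. Also $\ker V^*=\ker T^*$ is one-dimensional. As $K_T$ is a unitary invariant of $T$, we may from now on assume that $T$ and $Q$ act on $H^2$, with $V=S$ and $e=1$.

For $n\ge2$, let $r_n=1-1/n$ and $(D_nf)(z)=f(r_nz)$. Let $\varphi_n\le\varphi$ be obtained by restricting the measure in \eqref{eq:Loewner} to $[0,n]$. Put
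\[
Q_n=D_nQD_n,\qquad T_n=S(I+\varphi_n(Q_n))^{1/2}.
\]
Using $D_nS=r_nSD_n$, \eqref{eq:polar} and \eqref{eq:Hansen}, we obtain
\[
S^*Q_nS\le r_n^2D_ng(Q)D_n\le r_n^2g(Q_n)\le r_n^2Q_n(I+\varphi_n(Q_n))^{-1}.
\]
In other words, $T_n^*Q_nT_n\le r_n^2Q_n$. Since $\varphi_n(Q_n)\le\nu([0,n])Q_n$, Lemma~\ref{lem:strict} applies to $T_n$.

Fix $n$, let $J$ be the model map of $T_n$, and put
\[
W=J^{-1},\qquad N=W^*W,\qquad A=W^*Q_nW.
\]
Then $WS=T_nW$, so $S^*AS\le r_n^2A$. Since $N^{-1}A=W^{-1}Q_nW$,
\begin{align*}
A^{1/2}(I+\lambda A^{1/2}N^{-1}A^{1/2})^{-1}A^{1/2}&=A(I+\lambda N^{-1}A)^{-1}\\
&=W^*Q_n(I+\lambda Q_n)^{-1}W.
\end{align*}
If $\Psi$ is formed with this $A$ and with $\nu|_{[0,n]}$, then $\Psi(N^{-1})=W^*\varphi_n(Q_n)W$. Formula \eqref{eq:norm} for $T_n$ now says that $N$ solves \eqref{eq:fixed}. Moreover, $e_w=J^*s_w$ and $JJ^*=N^{-1}$, so $K_{T_n}=\widetilde{N^{-1}}$. By Proposition~\ref{prop:fixed}, $1-1/K_{T_n}\in\mathcal F$. In particular, $|K_{T_n}|\ge1/2$.

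Finally, $Q_n\to Q$ strongly, $\|Q_n\|\le\|Q\|$, and $\varphi_n\to\varphi$ uniformly on $[0,\|Q\|]$. Therefore the contractions $T_n'=S(I+\varphi_n(Q_n))^{-1/2}$ converge strongly to $T'$, and $K_{T_n}\to K_T$ pointwise. So $K_T$ has no zeros and $1-1/K_T\succeq0$. Lemma~\ref{lem:model} completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Weighted Besov spaces}

Let $\omega$ and $m$ be as in Theorem~\ref{thm:Besov}. The symbols $\lesssim$ and $\approx$ indicate estimates up to constants that do not depend on the functions and points involved. Put $\delta(z)=1-|z|^2$, and for $s\ge0$ let
\[
I_s(h)=\int_\D|h|^2\omega\delta^s\,dA,\qquad X_s(f)=\sum_{j<m}|f_j|^2+I_s(f^{(m)}).
\]
Thus $X_0$ is the squared norm of $B^m_\omega$. We shall construct an equivalent norm in which $\Delta^{2m}$ represents the Bergman form $I_0$.

The first two lemmas are of a well-known type, cf.~\cite{BB,AC,APR}. We prove them in the form we need.

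\begin{lemma}\label{lem:weight}
There is a $\sigma\in(0,1)$ such that, for any fixed $s\ge-\sigma$ and $\gamma\ge2m+1$,
\[
\int_\D\frac{\omega(a)\delta(a)^s}{|1-\overline az|^{\gamma+s}}\,dA(a)\approx\omega(z)\delta(z)^{2-\gamma}.
\]
\end{lemma}
\begin{proof}
For the lower bound, integrate over the disc in \eqref{eq:osc}. Since $\delta(a)\le2|1-\overline az|$, it suffices to prove the upper bound for $s=-\sigma$.

The part of $R(I)$ where $1-|a|\le2^{-j}|I|$ is a union of $2^j$ boxes. By \eqref{eq:box} and induction, it carries at most the fraction $(1-1/C)^j$ of the $\omega$-mass of $R(I)$. For small $\sigma$ we therefore have
\[
\int_{R(I)}\omega\delta^{-\sigma}dA\lesssim|I|^{-\sigma}\int_{R^+(I)}\omega\,dA.
\]
Let $z=\rho\zeta$, and let $R_j$ be the box over the arc with centre $\zeta$ and length $\ell_j=\min(1,2^j(1-\rho))$. We stop when $\ell_j=1$, and set $R_{-1}=\emptyset$. By \eqref{eq:osc} and \eqref{eq:mono},
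\[
\int_{R_j}\omega\delta^{-\sigma}dA\lesssim\ell_j^{2-\sigma}\omega((1-\ell_j)\zeta)\lesssim\ell_j^{2-\sigma}(\ell_j/\ell_0)^\alpha\omega(z).
\]
On $R_j\setminus R_{j-1}$ we have $|1-\overline az|\gtrsim\ell_j$. The integral in the lemma is thus at most a constant times $\omega(z)\ell_0^{-\alpha}\sum_j\ell_j^{2+\alpha-\gamma}$. Since $\gamma>\alpha+2$, the first term dominates the sum.
\end{proof}

\begin{lemma}\label{lem:Bergman}
Let $s\ge0$ and $\eta\ge2m+s$. The operator
\[
(\Pi_\eta h)(z)=(\eta+1)\int_\D\frac{h(a)\delta(a)^\eta}{(1-\overline az)^{\eta+2}}\,dA(a)
\]
is a bounded projection of $L^2(\omega\delta^sdA)$ onto its holomorphic subspace, and polynomials are dense in that subspace. For holomorphic $h$,
\begin{equation}\label{eq:LP}
I_s(h)\approx|h(0)|^2+I_{s+2}(h').
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi_\eta^+$ be the operator whose kernel is the modulus of that of $\Pi_\eta$. The Forelli--Rudin estimate~\cite[Theorem~1.7]{HKZ} gives $\Pi_\eta^+(\delta^{-\sigma})\lesssim\delta^{-\sigma}$. By Cauchy--Schwarz,
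\[
(\Pi_\eta^+|h|)^2\lesssim\delta^{-\sigma}\Pi_\eta^+(\delta^\sigma|h|^2).
\]
Integrate against $\omega\delta^s$, and apply Lemma~\ref{lem:weight} with $s-\sigma$ in place of $s$ and $\gamma=\eta+2-s+\sigma$. This gives $I_s(\Pi_\eta^+|h|)\lesssim I_s(h)$. In particular $L^2(\omega\delta^sdA)\subseteq L^1(\delta^\eta dA)$, so $\Pi_\eta$ reproduces the holomorphic elements. It maps compactly supported functions to functions holomorphic across $\partial\D$. As $\omega$ is integrable by \eqref{eq:box}, the density of polynomials follows.

The inequality $\gtrsim$ in \eqref{eq:LP} follows from Cauchy's estimates and \eqref{eq:osc}. Conversely, suppose $I_{s+2}(h')<\infty$, and take $\eta=2m+s+1$. Integrating $h'=\Pi_{\eta+1}h'$ from $0$ to $z$ gives $|h-h(0)|\lesssim\Pi_\eta^+(\delta|h'|)$, and the first part applies.
\end{proof}

\begin{lemma}\label{lem:sum}
For polynomials $f$,
\[
\|f\|_{H^2}^2+\sum_{j\ge1}X_1(L^jf)\approx X_0(f).
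\]
\end{lemma}
\begin{proof}
Fix $a\in\D$, and let $h$ be $f$ minus its Taylor polynomial of degree $m$ at $a$. Differentiating the identity
\[
\frac{f(z)-f(a)}{z-a}=\sum_{j\ge1}(L^jf)(a)z^{j-1}
\]
$m$ times with respect to $a$ shows that
\[
\sum_{j\ge1}|(L^jf)^{(m)}(a)|^2=(m!)^2\Big\|\frac h{(z-a)^{m+1}}\Big\|_{H^2}^2.
\]
This is an interior version of the higher order local Dirichlet integral of~\cite{LGR}.

Let $\phi(z)=(a-z)/(1-\overline az)$ and $v=(h\circ\phi)(\phi')^{-m/2}$. Bol's identity, see \cite{GP}, states that $v^{(m+1)}=(h^{(m+1)}\circ\phi)(\phi')^{m/2+1}$. Since $v$ vanishes to order $m+1$ at the origin, comparing Taylor coefficients gives $\|v\|_{H^2}^2\approx\int|v^{(m+1)}|^2\delta^{2m+1}dA$. Change variables by $\phi$ on both sides and cancel the factor $\delta(a)^{m+1}$. The result is
\[
\Big\|\frac h{(z-a)^{m+1}}\Big\|_{H^2}^2\approx\int_\D\frac{|f^{(m+1)}(z)|^2\delta(z)^{2m+1}}{|1-\overline az|^{2m+2}}\,dA(z).
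\]
We integrate against $\omega(a)\delta(a)\,dA(a)$ and use Lemma~\ref{lem:weight} with $s=1$ and $\gamma=2m+1$, to get
\[
\sum_{j\ge1}I_1\big((L^jf)^{(m)}\big)\approx I_2(f^{(m+1)}).
\]
The remaining terms of $\sum_jX_1(L^jf)$ add up to at most $m\|f\|_{H^2}^2$. The left-hand side in the lemma is thus comparable to $\|f\|_{H^2}^2+I_2(f^{(m+1)})$. By \eqref{eq:LP}, $X_0(f)\approx\sum_{j\le m}|f_j|^2+I_2(f^{(m+1)})$. Finally, \eqref{eq:mono} with $r=0$ gives $\omega\gtrsim\delta^{2m-1}$, so $\|f\|_{H^2}^2\lesssim X_0(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Besov}]
Let $\theta=1/(2m)$, and let $\mathcal X$ be the set of squared Hilbert norms on $B^m_\omega$ that are equivalent to $X_0$. Applying \eqref{eq:LP} $m$ times gives $I_0\approx X_{2m}\le X_0$. So for each $X\in\mathcal X$ there is a bounded operator $Q_X$, positive with respect to $X$, such that $I_0(f)=\langle Q_Xf,f\rangle_X$. Put $\Lambda_X(f)=\langle Q_X^\theta f,f\rangle_X$. From \eqref{eq:min} and the formula
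\begin{equation}\label{eq:power}
t^\theta=\frac{\sin\pi\theta}\pi\int_0^\infty\frac t{1+\lambda t}\,\frac{d\lambda}{\lambda^\theta}
\end{equation}
we obtain
\[
\Lambda_X(f)=\frac{\sin\pi\theta}\pi\int_0^\infty\min_{h\in B^m_\omega}\big(I_0(f-h)+\lambda^{-1}X(h)\big)\frac{d\lambda}{\lambda^\theta}.
\]
Hence $\Lambda_X$ increases with $X$, and $\Lambda_{tX}=t^{1-\theta}\Lambda_X$.

We claim that $\Lambda_{X_0}\approx X_1$. Uniformly in $\lambda$,
\begin{multline*}
\min_h\big(X_{2m}(f-h)+\lambda^{-1}X_0(h)\big)\\
\approx\frac1{1+\lambda}\sum_{j<m}|f_j|^2+\int_\D\frac{\delta^{2m}}{1+\lambda\delta^{2m}}|f^{(m)}|^2\omega\,dA.
\end{multline*}
Indeed, the lower bound follows by minimizing pointwise. For the upper bound, choose $h$ with
\[
h_j=\frac{\lambda f_j}{1+\lambda}\quad(j<m),\qquad h^{(m)}=\Pi_{4m}\Big(\frac{\lambda\delta^{2m}}{1+\lambda\delta^{2m}}f^{(m)}\Big),
\]
and use that $\Pi_{4m}$ fixes $f^{(m)}$ and is bounded for both $I_0$ and $I_{2m}$. The claim now follows from $I_0\approx X_{2m}$ and \eqref{eq:power}.

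For $X\in\mathcal X$ and polynomials $f$, define
\[
(\Gamma X)(f)=\|f\|_{H^2}^2+\sum_{j\ge1}\Lambda_X(L^jf).
\]
By the claim, Lemma~\ref{lem:sum} and the density of polynomials, $\Gamma X$ extends to an element of $\mathcal X$. If $X'\le tX$ with $t\ge1$, then $\Gamma X'\le t^{1-\theta}\Gamma X$. So $\Gamma$ is a strict contraction for Thompson's metric
\[
d(X,X')=\inf\{\log t:t^{-1}X\le X'\le tX\},
\]
in which $\mathcal X$ is complete~\cite{Th}. Let $X$ be its fixed point.

For polynomials $f$, the identity $X=\Gamma X$ gives
\[
X(zf)=X(f)+\Lambda_X(f),\qquad X(Lf)\le X(f),\qquad\langle f,1\rangle_X=f(0).
\]
By density, both shifts are bounded on $(B^m_\omega,X)$, the kernel satisfies $K(z,0)=1$, and $\Delta=Q_X^\theta$. Since $I_0(zf)\le I_0(f)$, the operator $\Delta^{2m}=Q_X$ satisfies $T^*\Delta^{2m}T\le\Delta^{2m}$. The space thus belongs to $\Concave_{2m}$, and it is CNP by Theorem~\ref{thm:main}.
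\end{proof}

\subsection{Dirichlet type spaces of higher order}

Corollary~\ref{cor:higher} is the case $\beta=m-1$ of the following result.

\begin{corollary}
Let $U$ be a positive harmonic function on $\D$, let $m\ge1$, and let $-1<\beta<2m-2$. Then $B^m_{U\delta^\beta}$ is CNP in an equivalent norm.
\end{corollary}
\begin{proof}
Harnack's inequality gives \eqref{eq:osc}. It also gives $U(r\zeta)/(1-r)\le2U(\rho\zeta)/(1-\rho)$ for $r\le\rho$, which yields \eqref{eq:mono} with $\alpha=\beta+1<2m-1$.

Let $I$ be an arc with centre $\xi$, and put $a=(1-|I|)\xi$. The Poisson kernel at $a$ is $\gtrsim1/|I|$ on $I$. For $0<1-r\le|I|$, the Poisson formula and Harnack's inequality therefore give
\[
\int_IU(r\zeta)\,|d\zeta|\lesssim|I|U(ra)\lesssim|I|U(a).
\]
Since $\beta>-1$, integration in $r$ shows that
\[
\int_{R(I)}U\delta^\beta dA\lesssim|I|^{2+\beta}U(a)\approx\int_{R^+(I)}U\delta^\beta dA.
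\]
This is \eqref{eq:box}, so Theorem~\ref{thm:Besov} applies.
\end{proof}

\end{document}
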